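\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\ve{\varepsilon}
\def\del{\partial}
\def\tdel{\widetilde\partial}
\def\id{\mathrm{id}}
\def\sgn{\operatorname{sgn}}
\def\Hom{\operatorname{Hom}}
\def\dist{\operatorname{dist}}
\def\Sur{\operatorname{Sur}}
\def\rev{\mathrm r}
\def\trp{\mathrm t}
\def\Deg{\mathrm D}
\def\sDeg{\mathrm D^{\mathrm{sym}}}
\def\bd{\boldsymbol d}
\def\bs{\boldsymbol s}
\def\bg{\boldsymbol\gamma}

\title[The torsion of symmetry sub-complexes]{On the torsion of symmetry sub-complexes of simplicial and cubical sets}
\author{Claude}
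\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene, Welker and Wille proved that the symmetry sub-complex of a simplicial or cubical module with symmetries is acyclic over fields of characteristic $0$. We show that over any commutative ring its $n$-th homology is annihilated by the order of the symmetry group of an $(n-1)$-cell, and that the multiples of this number are the only universal annihilators. This determines all pairs of a ring and a degree for which one may divide by the symmetries. For the discrete homology of graphs we prove that the quotient by the hyperoctahedral group is correct over every ring up to degree $5$, and that this fails in degree $6$. We also construct, for every prime $p$, a graph whose symmetry sub-complex is not acyclic in characteristic $p$. For $p\geq 29$ the failure occurs in the lowest degree which the general theorem permits.
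\end{abstract}

\subjclass{05E99, 55U15}
\keywords{Simplicial set, cubical set, symmetry, discrete homology, torsion}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the chains $x-\sgn(g)gx$, where $x$ is a chain of a simplicial or cubical module with symmetries and $g$ is a symmetry. They span the symmetry sub-complex. Greene, Welker and Wille \cite{GWW} proved that it is acyclic over fields of characteristic $0$, and for cubical reversals alone over fields of characteristic different from $2$. They also found examples over $\ZZ$ in which it has $2$-torsion in homology. Theorems~\ref{mainSimp} and~\ref{mainCub} below give the exact universal annihilator of this homology, in every degree and over every commutative ring.

The question goes back to the comparison of ordered and oriented chains. For simplicial complexes the two give the same homology \cite{ES}, and Barr \cite{Barr} proved this for singular chains of spaces. Godement \cite[p.~59]{Godement} suggested that it might hold for all simplicial modules with symmetries, which was refuted in \cite{GWW}. For the cohomology of groups a related discrepancy was analysed by M.~Pirashvili \cite{Pir}. Theorem~\ref{mainSimp} says that in degree $n$ Godement's statement holds after multiplication by $n!$, and by no smaller positive integer.

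The main application of \cite{GWW} is to the discrete homology of graphs \cite{BCW}. The algorithms of Kapulkin and Kershaw \cite{KK} and of Ebel, Kapulkin and Kershaw \cite{EKK}, which reach degree $4$, divide the chain groups by the hyperoctahedral group. They use the result of \cite{GWW} in the strongest form we have found in the literature: the quotient computes $H_n$ over $\FF_p$ if $p>n+1$ (see \cite[Section 5]{KK}). In particular they cannot use the quotient over $\FF_2$ or $\ZZ$. For odd $p$ we weaken the condition to $p\geq n$, which is optimal for cubical sets. Graphs behave better in low degrees: for $n\leq5$ no condition on the ring is needed. One might therefore hope that for graphs the condition is superfluous, at least for odd $p$. Theorem~\ref{mainGraph} shows that this is false for every prime. It locates the first failure for $p=2$ and for all $p\geq29$. For the remaining eight primes we obtain only bounds.

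Section~\ref{sec:basic} fixes notation and states the main results. In Section~\ref{sec:tool} we relate the symmetry sub-complex to the first homology of the symmetry groups. Section~\ref{sec:homology} proves the vanishing results, using the method of acyclic models \cite{EM}. Section~\ref{sec:counter} contains the examples. Some elementary facts about small quotients of cube graphs are collected in Appendix~\ref{appendix}.

\section{Basic concepts and statement of main results}\label{sec:basic}

Rings are commutative and unital, and $R$ always denotes a ring. Our notation follows \cite{GWW}. Boldface letters are morphisms of a simplex or cube category, and plain letters are the operators they induce.

\subsection{Simplex categories}

Let $\Delta_a^{\mathrm{sym}}$ be the category of the sets $[n]=\{0,\dots,n\}$, $n\geq-1$, and all maps between them. A \textsf{symmetric simplicial $R$-module} $X$ is a contravariant functor from it to $R$-modules. Its chain complex $C_*X$ has $C_nX=X([n])$ and
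\[
\del=\sum_{i=0}^n\delta_i,\qquad \delta_i=(-1)^id_i .
\]
We write $H_*(X)$ for its homology. The sub-complex $\Deg_*X$ is spanned by the images of the degeneracies $s_i$. The \textsf{symmetry sub-complex} $\sDeg_*X$ is spanned by the chains $x-\sgn(g)X(g)x$, where $g$ is a permutation. Both vanish in degrees $\leq0$.

\begin{theorem}\label{mainSimp}
Let $n\geq1$, and let $K_*$ be either $\sDeg_*$ or $\Deg_*+\sDeg_*$.
\begin{enumerate}
\item[(i)] For every symmetric simplicial $R$-module $X$ we have $n!\cdot H_n(K_*X)=0$.
\item[(ii)] There is such an $X$, free of finite rank in each degree, for which the kernel of $H_n(X)\to H_n(C_*X/K_*X)$ surjects onto $R/n!R$.
\end{enumerate}
Hence $r\in R$ annihilates $H_n(K_*X)$ for all $X$ if and only if $r\in n!R$.
\end{theorem}

\subsection{Cube categories}

Let $\emptyset\neq A\subseteq\{\rev,\trp\}$. The category $\square^A$ has objects $[1]^n$, $n\geq0$. Its morphisms are generated by
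\begin{itemize}
\item the faces $\bd_i^\ve$, which insert $\ve\in\{0,1\}$ at position $i$, and the degeneracies $\bs_i$, which delete coordinate $i$,
\item the connections $\bg_i^0$ and $\bg_i^1$, which replace coordinates $i,i+1$ by their maximum and their minimum respectively,
\item the transpositions $t_i$ of coordinates $i,i+1$ if $\trp\in A$, and the reversals $r_i$ of coordinate $i$ if $\rev\in A$.
\end{itemize}
A \textsf{symmetry} is a product of the maps in the last item, each of which has sign $-1$. Every morphism has the form
\begin{equation}\label{eq:normal}
(\text{faces})\circ(\text{connections})\circ(\text{symmetry})\circ(\text{degeneracies}),
\end{equation}
see \cite{GM}. A \textsf{cubical $R$-module with $A$-symmetries} $X$ is a contravariant functor from $\square^A$ to $R$-modules. Here $C_nX$ is $X([1]^n)$ modulo the images of the degeneracies, and
\[
\del=\sum_{i=1}^n\delta_i,\qquad\delta_i=(-1)^{i-1}(d_i^0-d_i^1).
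\]
The \textsf{symmetry sub-complex} $\Gamma^A_*X$ is again spanned by the chains $x-\sgn(g)X(g)x$.

\begin{theorem}\label{mainCub}
Let $n\geq1$, and let $N$ be $(n-1)!$, $2^{n-1}$ or $2^{n-1}(n-1)!$ according as $A$ is $\{\trp\}$, $\{\rev\}$ or $\{\rev,\trp\}$.
\begin{enumerate}
\item[(i)] For every cubical $R$-module $X$ with $A$-symmetries we have $N\cdot H_n(\Gamma^A_*X)=0$.
\item[(ii)] There is such an $X$, free of finite rank in each degree, for which the kernel of $H_n(X)\to H_n(C_*X/\Gamma^A_*X)$ surjects onto $R/NR$.
\end{enumerate}
Hence $r\in R$ annihilates $H_n(\Gamma_*^AX)$ for all $X$ if and only if $r\in NR$.
\end{theorem}

We treat all cases at once. A \textsf{module} is a simplicial or cubical module of one of the four kinds above, and $W_n$ is the group of symmetries in degree $n$. We write $\Theta_*$ for $\sDeg_*$ or $\Gamma^A_*$. The symbol $K_*$ stands for $\Theta_*$ or, in the simplicial case, also for $\Deg_*+\sDeg_*$. In both theorems the annihilator is $|W_{n-1}|$. Since $|W_{n-2}|$ divides $|W_{n-1}|$, the long exact homology sequence gives the following.

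\begin{corollary}\label{cor:range}
For $n\geq1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $|W_{n-1}|$ is a unit in $R$;
\item[(b)] $H_n(K_*X)=0$ for all modules $X$;
\item[(c)] $H_n(X)\to H_n(C_*X/K_*X)$ is an isomorphism for all modules $X$.
\end{enumerate}
Over a field of odd characteristic $p$ they hold exactly for $n\leq p-1$ in the simplicial case, and exactly for $n\leq p$ in the cubical cases with $\trp\in A$.
\end{corollary}

\subsection{Graphs}

Graphs are simple. A \textsf{graph map} sends adjacent vertices to equal or adjacent vertices. Let $I^n$ be the cube graph on $\{0,1\}^n$. An \textsf{$n$-cube} of a graph $G$ is a graph map $I^n\to G$. The cubes of $G$ span a cubical $R$-module with $\{\rev,\trp\}$-symmetries. We denote its chain complex by $C_*(G;R)$, its symmetry sub-complex by $\Gamma_*(G;R)$ and the quotient by $Q_*(G;R)$. The homology $H_*(G;R)$ of $C_*(G;R)$ is the \textsf{discrete homology} of $G$.

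If a group $P$ acts on a graph $L$, then $L/P$ is the graph on the orbits in which distinct orbits are adjacent if they contain adjacent vertices. The \textsf{Clebsch graph} is the quotient of $I^5$ by the antipodal map.

\begin{theorem}\label{mainGraph}\leavevmode
\begin{enumerate}
\item[(i)] For all graphs $G$, all rings $R$ and all $n\leq5$ we have $H_n(\Gamma_*(G;R))=0$, and hence $H_n(G;R)\cong H_n(Q_*(G;R))$.
\item[(ii)] If $R$ is a field of characteristic $p\in\{3,5,7\}$, the same holds for all $n\leq2p$.
\item[(iii)] For the Clebsch graph $G$ we have $H_n(G;R)\cong H_n(\ZZ/2;R)$ for all $n$, and the map $H_n(G;R)\to H_n(Q_*(G;R))$ is zero for $n\geq6$.
\item[(iv)] Let $q\geq29$ be a power of an odd prime $p$. There is a finite graph $G_q$ such that $H_{q+1}(\Gamma_*(G_q;R))\neq0$ whenever $p$ is not a unit in $R$.
\end{enumerate}
\end{theorem}

Let $\nu(p)$ be the least $n$ such that $H_n(\Gamma_*(G;\FF_p))\neq0$ for some graph $G$. Since $H_6(\ZZ/2;\FF_2)\neq0$ and $H_7(\ZZ/2;R)=R/2R$, we obtain:

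\begin{corollary}
The complex $\Gamma_*(G;R)$ is acyclic for all graphs $G$ if and only if $R$ is a $\mathbb Q$-algebra. Moreover $\nu(2)=6$, and $\nu(p)=p+1$ for all primes $p\geq29$.
\end{corollary}

For $3\leq p\leq23$ we get $p+1\leq\nu(p)\leq q+1$, where $q$ is the least power of $p$ which is at least $29$, and $\nu(p)\geq2p+1$ for $p=3,5,7$. We do not know the exact values. Part (iv) implies that the projection to $Q_*$ fails to be injective on $H_{q+1}$ or fails to be surjective on $H_{q+2}$; we do not decide which. When using (i), note that a non-degenerate cube fixed by an odd symmetry may be discarded from $Q_*$ only if $2$ is a unit.

\section{A complex relating symmetries and group homology}\label{sec:tool}

\subsection{The signed action}

We let $W_n$ act on $C_nX$ from the right by $x\cdot g=\sgn(g)X(g)x$. Then $\Theta_nX$ is spanned by the chains $x-x\cdot g$.

Regard $g\in W_n$ as a signed permutation matrix, so that $\sgn(g)=\det(g)$. Let $g(i)$ be the row containing the non-zero entry of column $i$. As in \cite[Section 4]{GWW}, deleting column $i$ and row $g(i)$ gives an element $g_i\in W_{n-1}$. In the simplicial case $g\circ\bd_i=\bd_{g(i)}\circ g_i$. In the cubical case $g\circ\bd_i^\ve=\bd_{g(i)}^{\ve'}\circ g_i$, where $\ve'=\ve$ if and only if the deleted entry is $+1$. Laplace expansion along column $i$ therefore gives the first of the formulas
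\begin{equation}\label{eq:face}
\delta_i(x\cdot g)=(\delta_{g(i)}x)\cdot g_i,\qquad (gh)_i=g_{h(i)}h_i ,
\end{equation}
and the second is immediate. In particular $\del(x\cdot g)\equiv\del x$ modulo $\Theta_{n-1}X$, so $\Theta_*X$ is indeed a sub-complex.

The next lemma is the integral form of the fact that the projectors of \cite{GWW} are chain maps.

\begin{lemma}\label{lem:norm}
The map $\alpha_n(x)=\sum_{g\in W_n}x\cdot g$ vanishes on $K_nX$ and satisfies
\[
\del\alpha_n=\frac{|W_n|}{|W_{n-1}|}\,\alpha_{n-1}\del .
\]
\end{lemma}

\begin{proof}
Clearly $\alpha_n(x-x\cdot g)=0$. A simplicial degeneracy $s_iy$ changes sign under the transposition of $i$ and $i+1$, so the terms of $\alpha_n(s_iy)$ cancel in pairs. By \eqref{eq:face} we have $\del\alpha_n(x)=\sum_j\sum_g(\delta_jx)\cdot g_{g^{-1}(j)}$. For fixed $j$, the map $g\mapsto g_{g^{-1}(j)}$ takes each value in $W_{n-1}$ equally often.
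\end{proof}

We also recall that the projection $X([1]^n)\to C_nX$ has a natural linear section. It is induced by the product of the commuting idempotents $1-s_id_i^0$. Thus in all cases $C_nX$ is a natural retract of the degree $n$ part of $X$, and $C_n$ is an exact functor.

\subsection{The complex}

Let $J_nX$ be the $R$-module generated by symbols $[x|g]$ for $x\in C_nX$ and $g\in W_n$, linear in $x$ and subject to
\begin{equation}\label{eq:symbol}
[x|gh]=[x|g]+[x\cdot g|h].
\end{equation}
This is the module of $1$-chains modulo boundaries in the bar complex of $W_n$ with coefficients in $C_nX$. It is right exact as a functor of the $W_n$-module $C_nX$. The map $\beta[x|g]=x-x\cdot g$ fits into an exact sequence
\[
0\longrightarrow H_1(W_n;C_nX)\longrightarrow J_nX\overset{\beta}{\longrightarrow}\Theta_nX\longrightarrow0 .
\]
From \eqref{eq:symbol} we get $[x|1]=0$ and
\begin{equation}\label{eq:conj}
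[x\cdot h|h^{-1}gh]=[x|g]\quad\text{if }x\cdot g=x .
\end{equation}
Define
\[
\tdel[x|g]=\sum_i[\delta_{g(i)}x\,|\,g_i].
\]
By \eqref{eq:face} this respects \eqref{eq:symbol} and satisfies $\beta\tdel=\del\beta$. Deleting two columns of $g$ in either order gives the same matrix, while $\delta_a\delta_b=-\delta_{b-1}\delta_a$ for $a<b$. Hence $\tdel^2=0$.

Call $y\in C_mX$ \textsf{spherical} if $\delta_iy=0$ for all $i$.

\begin{lemma}\label{lem:spherical}
If $y\in C_mX$ is spherical and $g\in W_m$, then $[y|g]\in\tdel J_{m+1}X$. In particular $y-y\cdot g\in\del\Theta_{m+1}X$.
\end{lemma}

\begin{proof}
By \eqref{eq:face} the spherical chains are stable under $W_m$. By \eqref{eq:symbol} we may thus assume that $g$ is an adjacent transposition $t_i$ or a reversal $r_i$. Let $g^+\in W_{m+1}$ be $t_{i+1}$ or $r_{i+1}$ respectively. Put $y^+=s_iy$ in the simplicial case and $y^+=\gamma_i^0y$ in the cubical case. The simplicial and cubical identities give $\delta_iy^+=-\delta_{i+1}y^+=\pm y$, and $\delta_jy^+=0$ for all other $j$. Deleting row $i$ and the corresponding column from $g^+$ leaves $g$. Doing so with row $i+1$ leaves the identity. Hence $\tdel[y^+|g^+]=\pm[y|g]$.
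\end{proof}

For graphs we need generators of $\ker\beta$. A $p$-element is an element of $p$-power order; for $p=0$ we mean the identity.

\begin{lemma}\label{lem:generators}
Let $R$ be local with residue characteristic $p$. Then $H_1(W_n;C_n(G;R))$ is spanned by the elements $r[\sigma|g]$, where $\sigma$ is a non-degenerate $n$-cube, $g$ is a $p$-element with $\sigma\circ g=\sigma$, and $r=\sgn(g)r$.
\end{lemma}

\begin{proof}
By Shapiro's lemma this module is the direct sum, over the orbits of non-degenerate cubes $\sigma$, of the first homology of the stabilizer of $\sigma$ with coefficients in the sign representation. By transfer, each summand is the image of the homology of a Sylow $p$-subgroup $P$ of the stabilizer (see \cite[Chapter III]{Brown}). So its elements have the form $\sum_{g\in P}r_g[\sigma|g]$. The terms with $g$ even lie in $\ker\beta$. If $g$ and $g_0$ are odd, then $[\sigma|g]=[\sigma|gg_0^{-1}]+[\sigma|g_0]$. We may thus assume that only one odd term occurs, and then that term lies in $\ker\beta$ as well.
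\end{proof}

\section{Homology and symmetry}\label{sec:homology}

\subsection{Simplicial and cubical modules}

Let $F^k$ be the representable module whose degree $n$ part is free on the morphisms from $[n]$ to $[k]$, respectively from $[1]^n$ to $[1]^k$.

\begin{lemma}\label{lem:models}
The complex $K_*F^k$ is acyclic.
\end{lemma}

\begin{proof}
In the simplicial case $K_*F^{-1}=0$. For $k\geq0$ the cone $(v_0,\dots,v_n)\mapsto(0,v_0,\dots,v_n)$ contracts $C_*F^k$ and preserves both $\sDeg_*$ and $\Deg_*$.

In the cubical case $K_*F^0=0$. For $k\geq1$ and $f\colon[1]^n\to[1]^k$ put $h(f)=\bg_1^0\circ(\id\times f)$. This map preserves degenerate elements. It also preserves $K_*$, because $h(f\circ g)=h(f)\circ(\id\times g)$. We have $(\del h+h\del)(f)=f-\bd_1^1\circ\bs_1\circ f$. So the identity of $K_*F^k$ is homotopic to a map which factors through $K_*F^{k-1}$, and the claim follows by induction.
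\end{proof}

\begin{proposition}\label{prop:homotopy}
Let $m\geq0$ and $N=|W_m|$. For $s\leq m$ put $a_s=(N/|W_s|)\alpha_s$. There are linear maps $h_s\colon C_sX\to K_{s+1}X$ for $s\leq m$, natural in $X$, such that
\[
\del h_s+h_{s-1}\del=N-a_s .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:norm} the maps $a_s$ commute with $\del$. The map $N-a_s$ has image in $K_sX$. Put $h_s=0$ for $s<0$, and suppose that $h_{s-1}$ has been constructed. Then $f=N-a_s-h_{s-1}\del$ is a natural map $C_sX\to K_sX$ with $\del f=0$. By Lemma~\ref{lem:models}, its value on $\id\in C_sF^s$ is $\del u$ for some $u\in K_{s+1}F^s$.

Lift $x\in C_sX$ to $X$ by the natural section, and let $\hat x\colon F^s\to X$ be the morphism given by Yoneda's lemma. Then $h_s(x)=\hat x(u)$ is linear and natural, and $\del h_s(x)=\hat x(f(\id))=f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSimp}(i) and Theorem~\ref{mainCub}(i)]
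We apply Proposition~\ref{prop:homotopy} with $m=n-1$. Let $z\in K_nX$ be a cycle. Choose a surjection $F\to X$ from a direct sum of representable modules. It maps the spanning set of $K_nF$ onto that of $K_nX$, so $z$ lifts to some $\tilde z\in K_nF$. The chain
\[
w=N\tilde z-h_{n-1}\del\tilde z\in K_nF
\]
has boundary $N\del\tilde z-(N-a_{n-1})\del\tilde z=a_{n-1}\del\tilde z$. This is zero by Lemma~\ref{lem:norm}, since $\del\tilde z\in K_{n-1}F$. By Lemma~\ref{lem:models}, $w$ is a boundary in $K_*F$. Its image in $K_nX$ is $Nz-h_{n-1}\del z=Nz$.
\end{proof}

\subsection{Graphs}

Whenever we deal with graphs, $W_n$ is the full hyperoctahedral group. Two graph maps $f,f'\colon L\to G$ are \textsf{adjacent} if $f(v)$ and $f'(v)$ are equal or adjacent for all $v$. A graph is \textsf{contractible} if its identity is joined to a constant map by a finite sequence of adjacent maps. Paths and box products of contractible graphs are contractible.

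Adjacent maps induce homotopic maps on $C_*$. The usual homotopy sends an $n$-cube $\sigma$ to the $(n+1)$-cube with first faces $f\sigma$ and $f'\sigma$, and it preserves $\Gamma_*$. So if $L$ is contractible, then $\Gamma_*(L;R)$ is acyclic, and $C_*(L;R)$ and $Q_*(L;R)$ are resolutions of $R$.

\begin{proposition}\label{prop:criterion}
Let $R$ be local with residue characteristic $p$, and let $n\geq1$. Suppose that $I^s/P$ is contractible for all $p$-subgroups $P\leq W_s$ with $s\leq n-2$, and for all cyclic $p$-subgroups $P\leq W_s$ with $s=n-1$. Then $H_n(\Gamma_*(G;R))=0$ for every graph $G$.
\end{proposition}

\begin{proof}
We omit $R$ from the notation. Fix a set of representatives of the finite contractible graphs, and form the bar construction
\[
B_t=\coprod_{L_0\to\dots\to L_t\to G}L_0\quad(t\geq0),\qquad B_{-1}=G,
\]
where the $L_i$ run over this set. It is an augmented simplicial graph. If $L$ is finite and contractible, then $\Hom(L,B_\bullet)$ is the disjoint union, over all maps $L\to G$, of the nerve of the category of factorizations of that map. Each of these categories has an initial object. Hence
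\begin{equation}\label{eq:bar}
\Hom(L,B_\bullet)\to\Hom(L,G)\quad\text{is a weak equivalence.}
\end{equation}
Taking $L=I^s$ and passing to a retract shows that $C_s(B_\bullet)$ resolves $C_s(G)$ for every $s$.

Consider the double complex $\Gamma_s(B_t)$, $t\geq-1$. For $t\geq0$ the complex $\Gamma_*(B_t)$ is acyclic, since the components of $B_t$ are contractible. Thus $H_n(\Gamma_*(G))$ is the homology of the total complex in degree $s+t=n-1$. It suffices to show that, for each $s\leq n$, the augmented complex $\Gamma_s(B_\bullet)$ is exact at $t=n-1-s$.

\emph{The case $s=n$.} The map $\Gamma_s(B_0)\to\Gamma_s(G)$ is onto because the map on $C_s$ is.

\emph{The case $s=n-1$.} By right exactness, $J_s(B_1)\to J_s(B_0)\to J_s(G)\to0$ is exact. A cube fixed by a $p$-element $g$ factors through the contractible graph $I^s/\langle g\rangle$, so it lifts to a cube of $B_0$ fixed by $g$. By Lemma~\ref{lem:generators}, the kernel of $\beta$ for $B_0$ maps onto the kernel of $\beta$ for $G$. Therefore an element of $\Gamma_s(B_0)$ which vanishes in $\Gamma_s(G)$ lifts to an element of $J_s(B_0)$ which vanishes in $J_s(G)$. It thus comes from $\Gamma_s(B_1)$.

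\emph{The case $s\leq n-2$.} It suffices to show that $Q_s(B_\bullet)$ resolves $Q_s(G)$. Let $P$ be a Sylow $p$-subgroup of $W_s$. By transfer, $Q_s=(C_s)_{W_s}$ is a natural retract of the coinvariants $(C_s)_P$, so we may consider the latter.

Let $P'\leq P$. The $P'$-fixed $s$-cubes of a graph form the set $\Hom(I^s/P',-)$. The degenerate ones among them form a union of subsets, one for each $P'$-orbit of coordinates, consisting of the cubes which do not depend on those coordinates. Every intersection of these subsets has the form $\Hom(I^{s'}/P'',-)$, with $s'<s$ and $P''$ a $p$-group. By \eqref{eq:bar} and gluing, the augmentation $B_\bullet\to G$ induces weak equivalences on $P'$-fixed cubes and on $P'$-fixed degenerate cubes.

A map of $P$-CW complexes which is a weak equivalence on the fixed sets of all subgroups is a $P$-homotopy equivalence \cite[Chapter II]{Bredon}. So on the free modules spanned by all $s$-cubes, and by the degenerate ones, the augmentation is a homotopy equivalence of complexes of $RP$-modules. This persists after twisting by the sign and taking coinvariants. The degenerate cubes span a direct summand for each $t$, so the five lemma completes the proof.
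\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainGraph}(i) and (ii)]
The complex $\Gamma_*(G;R)$ commutes with localization, so we may assume that $R$ is local. Part (i) follows from Proposition~\ref{prop:criterion} and Lemma~\ref{lem:small}(a),(b). For (ii), let $s\leq2p-1$. A non-trivial $p$-subgroup $P\leq W_s$ is conjugate to the group generated by a $p$-cycle. Then $I^s/P$ is the box product of $I^{s-p}$ with the graph in Lemma~\ref{lem:small}(c), so Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Counterexamples outside the range}\label{sec:counter}

\subsection{Simplicial and cubical modules}

Fix $m\geq0$ and write $W=W_m$. Let $\Sur_k$ be the set of morphisms from degree $k$ to degree $m$ which are surjective as maps of sets. The group $W$ acts freely on it by postcomposition. For a right $RW$-module $M$, define a module $\Lambda M$ whose degree $k$ part is
\[
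(M\otimes\sgn)\otimes_{RW}R[\Sur_k].
\]
A morphism $u$ sends $x\otimes f$ to $x\otimes(f\circ u)$ if $f\circ u$ is surjective, and to $0$ otherwise. The functor $\Lambda$ is exact. We have $C_k\Lambda M=0$ for $k<m$, and $C_m\Lambda M=M$ as a $W$-module.

\begin{proposition}\label{prop:detect}
There is a map $H_{m+1}(\Lambda M)\to H_1(W;M)$ whose composite with the natural map $H_{m+1}(\Theta_*\Lambda M)\to H_{m+1}(\Lambda M)$ is surjective.
\end{proposition}

\begin{proof}
All elements of $C_m\Lambda M$ are spherical, so $\Theta_m\Lambda M=\del\Theta_{m+1}\Lambda M$ by Lemma~\ref{lem:spherical}. The module $C_{m+1}\Lambda M$ is spanned by the chains $(s_iy)\cdot g$ in the simplicial case, and by the chains $(\gamma_i^\ve y)\cdot g$ in the cubical case, by \eqref{eq:normal}. Here $y\in C_m\Lambda M$ and $g\in W_{m+1}$. Since $s_iy$ and $\gamma_i^\ve y$ are cycles, \eqref{eq:face} shows that $\del C_{m+1}\Lambda M\subseteq\Theta_m\Lambda M$. Thus $H_m(\Lambda M)$ is naturally the module of coinvariants $M_W$.

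Choose an exact sequence $0\to M'\to V\to M\to0$ with $V$ free over $RW$. The connecting map $H_{m+1}(\Lambda M)\to H_m(\Lambda M')=M'_W$ has image $\ker(M'_W\to V_W)=H_1(W;M)$. Let $u\in M'$ represent an element of this kernel. Then $u\in\Theta_m\Lambda V$, so $u=\del w$ with $w\in\Theta_{m+1}\Lambda V$. The image of $w$ in $\Theta_{m+1}\Lambda M$ is a cycle, and the connecting map sends it to the class of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSimp}(ii) and Theorem~\ref{mainCub}(ii)]
Let $m=n-1$ and $\omega=\sum_{g\in W}g$. Put $U=RW/R\omega$ and $M=U\otimes_RU$. These are free $R$-modules of finite rank, hence so is each degree of $X=\Lambda M$. We have an exact sequence
\[
0\to U\to U\otimes_RRW\to M\to0,\qquad u\mapsto u\otimes\omega ,
\]
whose middle term is free over $RW$. The coinvariants of the middle term are identified with $U$ by $u\otimes g\mapsto ug^{-1}$. Then $u\otimes\omega$ becomes $u\omega=0$. Hence $H_1(W;M)=U_W=R/|W|R$. Since $\Theta_*\subseteq K_*$, the image of $H_n(\Theta_*X)$ in $H_n(X)$ lies in the kernel of the map to $H_n(C_*X/K_*X)$. Now apply Proposition~\ref{prop:detect}.
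\end{proof}

\begin{remark}
Over a field, the range in Corollary~\ref{cor:range} does not improve for modules spanned by simplicial or cubical sets. Suppose that the characteristic $p$ divides $|W|$, and let $P\leq W$ have order $p$. The sets $\{*\}\sqcup P\backslash\Sur_k$, with non-surjective composites sent to $*$, form a simplicial or cubical set with symmetries. The module it spans has a direct summand $\Lambda M$ with $H_1(W;M)=H_1(P;R)\neq0$.
\end{remark}

\subsection{Graphs in characteristic two}

\begin{proof}[Proof of Theorem~\ref{mainGraph}(iii)]
Let $\kappa$ be the antipodal map of $I^5$, so that $G=I^5/\langle\kappa\rangle$. Since $\kappa$ moves each vertex by distance $5$, walks in $G$ lift uniquely once a starting point is chosen, and closed walks of length at most $4$ lift to closed walks. The cycles of $I^n$ are generated by its squares. So every cube of $G$ has exactly two lifts, and they are degenerate if and only if the cube is. Hence $C_*(G;R)$ and $Q_*(G;R)$ are the $\kappa$-coinvariants of $C_*(I^5;R)$ and $Q_*(I^5;R)$. As $C_*(I^5;R)$ is a free resolution of $R$ over $R\langle\kappa\rangle$, the first claim follows.

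Let $E_*$ be the cellular chain complex of the solid $5$-cube. Sending each face to its standard parametrization gives a chain map $E_*\to Q_*(I^5;R)$. It is $\kappa$-equivariant, because reversing all coordinates of a $k$-cube multiplies its class in $Q_k$ by $(-1)^k$. Both $E_*$ and $Q_*(I^5;R)$ are resolutions of $R$. By the comparison theorem for resolutions, the projection $C_*(I^5;R)\to Q_*(I^5;R)$ is equivariantly homotopic to a map which factors through $E_*$. Since $E_n=0$ for $n\geq6$, the second claim follows by taking coinvariants.
\end{proof}

\subsection{Graphs in odd characteristic}

A symmetry of odd order fixes a vertex of the cube, so the covering argument is not available. We replace it by a rigidity property, which we derive from an isoperimetric inequality.

Let $q\geq29$ be a power of an odd prime $p$. Let $Y$ be the box product of $q$ copies of the $4$-cycle, with vertex set $(\ZZ/4)^q$, and let $\tau$ be the cyclic shift of coordinates. Put
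\[
G_q=Y/\langle\tau\rangle ,
\]
with projection $\pi$. The vertices $\pi(y)$ and $\pi(y')$ are equal or adjacent if and only if $\dist(y,\tau^jy')\leq1$ for some $j$. We regard $I^q=\{0,1\}^q$ as a subgraph of $Y$, and $\tau$ also as an even element of $W_q$. Let $\sigma_0$ be the restriction of $\pi$ to $I^q$.

Until the end of Lemma~\ref{lem:rigid} we identify $Y$ with the cube graph on $\FF_2^{2q}$, using the code $0,1,2,3\mapsto00,10,11,01$. Then $\tau$ is linear, and $\langle\tau\rangle$ permutes the $2q$ unit vectors freely.

Call $x\in I^q$ \textsf{generic} if $\dist(x,\tau^jx)\geq5$ whenever $\tau^j\neq1$. For generic $x$ and $y,y'\in Y$, the triangle inequality gives
\begin{equation}\label{eq:generic}
\dist(x,y)+\dist(y,\tau^jy')+\dist(y',x)\leq4\quad\Longrightarrow\quad\tau^j=1 .
\end{equation}
Let $\mu$ be the uniform probability measure on the vertices of $I^q$, and let $\eta$ be the measure of the set of non-generic vertices.

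\begin{lemma}\label{lem:count}
We have $q^2\eta<1.1$.
\end{lemma}

\begin{proof}
For $\tau^j\neq1$, the linear map $x\mapsto x+\tau^jx$ on $\FF_2^q$ has at most $2^{q/p}$ elements in its kernel, and its values have even weight. The exponents $j$ and $-j$ give the same distance. Hence
\[
\eta\leq\frac{q-1}{2}\,2^{q/p-q}\left(1+\binom q2+\binom q4\right).
\]
For $q=29$ this gives $q^2\eta\leq841\cdot14\cdot24158/2^{28}<1.06$. In general it gives $q^2\eta\leq q^72^{q/p-q}/48$. The last expression is less than $1$ for primes $q\geq31$, for $q=49$, and, using $p\geq3$, for all $q\geq81$.
\end{proof}

For a set $S$ of vertices of $I^q$, let $\lambda(S)$ be $2^{-q}$ times the number of edges of $I^q$ with exactly one end in $S$. The edge-isoperimetric inequality \cite{Harper,Hart} states that
\begin{equation}\label{eq:harper}
\lambda(S)\geq\mu(S)\log_2\frac1{\mu(S)} .
\end{equation}
For a $q$-cube $\sigma$ of $G_q$ put $B(\sigma)=\{x\mid\sigma(x)\neq\sigma_0(x)\}$. Call $\sigma$ \textsf{near} if $\mu(B(\sigma))\leq1/8$, and \textsf{invariant} if $\sigma\circ\tau=\sigma$.

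\begin{lemma}\label{lem:rigid}
Let $\sigma$ be near.
\begin{enumerate}
\item[(a)] We have $\mu(B(\sigma))<1/(4q)$.
\item[(b)] If $h\in W_q$ and $\sigma\circ h$ is near, then $h\in\langle\tau\rangle$.
\item[(c)] If $\sigma$ and $\sigma'$ are invariant and adjacent, then $\sigma'$ is near.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $B=B(\sigma)$ and $b=\mu(B)$. Suppose that a generic $x$ has three neighbours $y_1,y_2,y_3\in I^q\setminus B$. Lift $\sigma(x)$ to $w\in Y$ with $\dist(w,y_1)\leq1$, so that $\dist(x,w)\leq2$. For $k=2,3$ we have $\dist(w,\tau^jy_k)\leq1$ for some $j$, and \eqref{eq:generic} gives $\tau^j=1$. In a cube graph, $x$ is the only vertex within distance $1$ of three distinct neighbours of $x$. So $w=x$, and $x\notin B$.

It follows that $\lambda(B)\leq2b+q\eta$. By \eqref{eq:harper}, the concave function $\psi(u)=u(\log_2(1/u)-2)$ satisfies $\psi(b)\leq q\eta<1.1/q$. But $\psi(1/(4q))=\log_2(q)/(4q)$ and $\psi(1/8)=1/8$ both exceed $1.1/q$. Hence $b\notin[1/(4q),1/8]$.

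(b) By (a), the set $T=\{x\mid\sigma_0(hx)=\sigma_0(x)\}$ has measure greater than $1-1/(2q)$. Since $\eta+(q+1)/(2q)<1$, some generic $x$ lies in $T$ together with all its neighbours in $I^q$. Multiplying $h$ on the left by a power of $\tau$, we may assume that $hx=x$. For a neighbour $y$ of $x$, the vertex $hy$ is adjacent to $x$ and equals some $\tau^jy$. By \eqref{eq:generic} we get $hy=y$. A symmetry which fixes a vertex and all its neighbours is the identity.

(c) Let $E$ be the union of $B(\sigma)$ and the set of non-generic vertices. It is stable under $\tau$, and $q\mu(E)<1/4+1.1/29<0.3$. For $x\in I^q\setminus E$ we can write $\sigma'(x)=\pi(x+u(x))$, where $u(x)$ is zero or a unit vector of $\FF_2^{2q}$. By \eqref{eq:generic} the vector $u(x)$ is unique, so $u(\tau x)=\tau u(x)$.

For a unit vector $e$ let $S_e$ be the set of these $x$ with $u(x)=e$. Let $S$ be the union of the $S_e$, and put $a=\mu(S)$. Since $\langle\tau\rangle$ permutes the unit vectors freely, we have $\mu(S_e)\leq a/q$.

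Let $x,y\in I^q\setminus E$ be adjacent. As $\sigma'$ is a graph map, \eqref{eq:generic} shows that $(x+y)+u(x)+u(y)$ has weight at most $1$. If $u(x)\neq u(y)$, this forces $x+y\in\{u(x),u(y)\}$. So each edge on which $u$ changes has the form $\{x,x+u(x)\}$ with $x\in S$, and there are at most $|S|$ such edges. Each is counted at most twice in $\sum_e\lambda(S_e)$. Each edge meeting $E$ is counted at most once. If $a>0$, then \eqref{eq:harper} yields
\[
a\log_2(q/a)\leq\sum_e\lambda(S_e)\leq2a+0.3 .
\]
The concave function $a(\log_2(q/a)-2)$ exceeds $0.6$ at $a=1/10$ and at $a=1$. Hence $a<1/10$. Since $B(\sigma')\subseteq S\cup E$, we get $\mu(B(\sigma'))<0.1+0.3/29<1/8$.
\end{proof}

A degenerate cube is fixed by some $r_i$. So by (b), a near invariant cube is non-degenerate, has stabilizer $\langle\tau\rangle$, and is the only near cube in its orbit.

Let $k$ be a field of characteristic $p$. In the decomposition of $H_1(W_q;C_q(G_q;k))$ by orbits, a near invariant cube $\sigma$ contributes the summand $H_1(\langle\tau\rangle;k)\cong k$, generated by $[\sigma|\tau]$. Define a linear form $\varphi$ on $H_1(W_q;C_q(G_q;k))$ by sending these generators to $1$ and all other summands to $0$. Let $g$ be a $p$-element fixing a $q$-cube $\sigma$. By \eqref{eq:conj},
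\begin{equation}\label{eq:phi}
\varphi[\sigma|g]=\begin{cases}
\sgn(h)\,j&\text{if $\sigma\circ h$ is near and invariant, and }h^{-1}gh=\tau^j,\\
0&\text{if no $\sigma\circ h$ is near and invariant.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:cocycle}
The map $\varphi\tdel$ vanishes on $H_1(W_{q+1};C_{q+1}(G_q;k))$.
\end{lemma}

\begin{proof}
First let $\sigma,\sigma'$ be adjacent $q$-cubes fixed by the same $p$-element $g$. We claim that $\varphi[\sigma|g]=\varphi[\sigma'|g]$. We may assume that the left side is non-zero. Then $p\nmid j$ in \eqref{eq:phi}, so $h^{-1}gh$ generates $\langle\tau\rangle$. Thus $\sigma'\circ h$ is invariant and adjacent to $\sigma\circ h$. It is near by Lemma~\ref{lem:rigid}(c), and the claim follows from \eqref{eq:phi}.

By Lemma~\ref{lem:generators} it suffices to treat a symbol $[\rho|g]$, where $g$ is a $p$-element fixing the $(q+1)$-cube $\rho$. Since $p$ is odd, $g$ fixes a vertex of $I^{q+1}$. By \eqref{eq:conj} we may therefore assume that $g$ is a permutation of the coordinates. Consider a cycle of $g$ of length $\ell$ containing $i$. By \eqref{eq:face} and \eqref{eq:symbol}, its contribution to $\tdel[\rho|g]$ is
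\[
\sum_{c=0}^{\ell-1}\big[\delta_{g^{c+1}(i)}\rho\,\big|\,g_{g^c(i)}\big]=[\delta_i\rho|g']=\pm\big([d_i^0\rho|g']-[d_i^1\rho|g']\big),\qquad g'=(g^\ell)_i .
\]
The cubes $d_i^0\rho$ and $d_i^1\rho$ are adjacent, and both are fixed by the $p$-element $g'$. So $\varphi$ vanishes on this contribution.
\end{proof}

The cycle which we detect with $\varphi$ is modelled on Steenrod's cyclic power construction, applied to the fundamental cycle of the $4$-cycle.

\begin{proof}[Proof of Theorem~\ref{mainGraph}(iv)]
For $v\in(\ZZ/4)^q$ define a $q$-cube by $\sigma_v(x)=\pi(v+x)$, where addition is now taken in $(\ZZ/4)^q$. Put $z=\sum_v\sigma_v\in C_q(G_q;\ZZ)$. We have $d_i^1\sigma_v=d_i^0\sigma_{v+e_i}$, where $e_i$ is the $i$-th standard generator, so $z$ is spherical. Also $\sigma_v\cdot\tau=\sigma_{\tau^{-1}v}$, so $z\cdot\tau=z$. By Lemma~\ref{lem:spherical} we have $[z|\tau]=\tdel\xi$ for some $\xi\in J_{q+1}$ defined over $\ZZ$. The chain $w=\beta\xi\in\Gamma_{q+1}(G_q;\ZZ)$ is a cycle, since $\del w=z-z\cdot\tau=0$.

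Choose a field $k$ of characteristic $p$ which is a quotient of $R$. We first show that $\varphi[z|\tau]=1$ over $k$. By \eqref{eq:symbol}, a $\tau$-orbit of length $\ell$ through $v$ contributes $[\sigma_v|\tau^\ell]$ to $[z|\tau]$. If $\ell>1$, then $\tau^\ell$ has order less than $q$, and \eqref{eq:phi} gives the value $0$. If $\ell=1$, then $v=(c,\dots,c)$. For $c=0$ the value is $1$. For $c\neq0$ the sets $\{c,c+1\}$ and $\{0,1\}$ share at most one element. So each $\sigma_v\circ h$ agrees with $\sigma_0$ on at most one vertex, and the value is $0$.

Suppose that $w$ is a boundary in $\Gamma_*(G_q;R)$. Then it is a boundary over $k$, so $w=\beta\tdel\zeta$ for some $\zeta\in J_{q+2}$ over $k$. The element $\xi-\tdel\zeta$ lies in $\ker\beta$, and $\tdel$ maps it to $[z|\tau]$. Lemma~\ref{lem:cocycle} now gives $\varphi[z|\tau]=0$, a contradiction.
\end{proof}

\appendix
\section{Small quotients of cube graphs}\label{appendix}

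We use two tests for contractibility.

First, a connected graph with two, three or four vertices has an edge such that every vertex is equal or adjacent to one of its ends. The identity is then adjacent to a map into this edge, so the graph is contractible.

Second, suppose that the vertices are divided into levels $0,\dots,k$, that level $0$ is a single vertex, and that edges join consecutive levels. Suppose that for each $j<k$ there is a non-empty subset $L_j$ of level $j$, such that every vertex of level $j+1$ has a neighbour in $L_j$, and every vertex of $L_j$ is adjacent to every vertex of $L_{j+1}$ when $j+1<k$. Fix level $0$ and send each vertex of level $j+1$ to a neighbour in $L_j$. This is a graph map adjacent to the identity. Repeating the step on $\bigcup L_j$, with a single target vertex in each $L_j$, we land in a path. So the graph is contractible. In particular this applies to a bipartite graph all of whose vertices are within distance $2$ of one vertex.

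\begin{lemma}\label{lem:small}
The graph $I^s/P$ is contractible in each of the following cases:
\begin{enumerate}
\item[(a)] $s\leq3$ and $P$ is any subgroup of $W_s$;
\item[(b)] $s=4$ and $P$ is cyclic of prime power order;
\item[(c)] $s\in\{3,5,7\}$ and $P$ is generated by the cyclic shift.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the first test we may assume that $s=3$. If $P$ is trivial or generated by a conjugate of $t_1$, then the quotient is a box product of paths. Otherwise $P$ contains an element $g\neq1$ which is not conjugate to $t_1$, because the product of two distinct conjugates of $t_1$ is even. Either $g$ fixes no vertex, or it is conjugate to a $3$-cycle of coordinates. In both cases it has at most four orbits, and the first test applies.

(b) Decompose a generator $g$ into signed cycles. Call a cycle positive or negative according to the product of its entries. If $g$ has a positive cycle of length $1$, then the quotient is the box product of $I^1$ with a graph from (a). This covers all elements of odd order, so assume that the order is a power of $2$. If $g$ has a negative cycle of length $2$ or $4$, then $g^2$ fixes no vertex, and there are at most four orbits.

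In the remaining case $g$ consists of positive cycles of even length and an even number of negative cycles of length $1$. After conjugation, the positive cycles are permutations of coordinates. Then $g$ preserves the parity of the weight, so the quotient is bipartite. A vertex $x$ whose entries alternate along each positive cycle is sent by $g$ to its antipode. Every vertex of $I^4$ is within distance $2$ of $x$ or $gx$, so the second test applies.

(c) The vertices are the subsets of $\ZZ/s$ up to translation. We apply the second test with cardinality as the level. Levels $0,1,s-1,s$ are single vertices. For $s=3$ the graph is a path. For $s=5$, level $3$ consists of $\{0,1,2\}$ and $\{0,1,3\}$, and we take $L_2=\{\{0,1\}\}$ and $L_3=\{\{0,1,2\}\}$.

For $s=7$, level $2$ consists of $D_c=\{0,c\}$ for $c=1,2,3$. Level $3$ consists of the three sets $T_c=\{0,c,2c\}$ together with $F=\{1,2,4\}$ and $F'=\{3,5,6\}$. Levels $4$ and $5$ consist of the complements, which we denote by a bar. Take
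\[
L_2=\{D_1,D_2\},\quad L_3=\{F,F'\},\quad L_4=\{\overline{T_1},\overline{T_2}\},\quad L_5=\{\overline{D_2}\}.
\]
The required adjacencies hold for the following reasons. Each triple contains a translate of $D_1$ or $D_2$, and $F$ and $F'$ contain translates of both. The sets $F$ and $F'$ are disjoint. Each $T_c$ is disjoint from a translate of $F$ and from a translate of $F'$; this follows from $T_1\cap F'=\emptyset$ by multiplying with the units of $\ZZ/7$. Finally, each pair lies in a translate of $T_1$ or $T_2$, and $D_2$ lies in both.
\end{proof}

\end{document}
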